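# Global stability of sharp traveling waves to a logarithmic chemotaxis model with slow diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chemotaxis–consumption model with logarithmic sensitivity and porous medium diffusion $(u^p)_{xx}$, $p>1$. Its traveling waves are sharp: the cell density vanishes identically beyond a moving interface. The stability of these waves has been an open problem. We solve it for $1<p\le 2$, for waves of any amplitude and perturbations of any size. Global weak solutions exist, and each of them converges uniformly to the wave, up to a time-dependent shift. The wave is also orbitally stable. No zero-mass condition is imposed, and the initial density may be discontinuous and contain vacuum. When the solution has a free boundary, it converges to the interface of the wave. The proof rests on a new Lyapunov functional, written in the mass coordinate of the cells, whose weight adapts to their chemical potential.

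**AMS (2020) Subject Classification**: 35C07, 35B35, 35K65, 35R35, 92C17

## 1 Introduction

**Model and background.** We consider the system
$$
u_t=(u^p)_{xx}-\chi\,[u(\ln w)_x]_x,\qquad w_t=-uw,\qquad x\in\mathbb R. \tag{1.1}
$$
Cells of density $u\ge0$ consume an immobile nutrient $w>0$ and climb its logarithmic gradient with strength $\chi>0$. For $p=1$, (1.1) belongs to the family that Keller and Segel [10] introduced to explain bacterial bands. For $p>1$ the cells spread under their own crowding pressure, and $p=2$ is the classical choice in population dynamics [7]. Diffusion is then slow, because the diffusivity vanishes with $u$.

For $p=1$, stability of traveling waves was proved by Li and Wang [14] when the end densities are positive, and by Jin, Li and Wang [9] when one of them is zero. Ghani, Li and Zhang [6] treated nonlinear diffusion with positive end states. Li, Li, Li and Mei [15] proved stability of the waves ending at zero density for fast diffusion, $0<p<1$. These results concern small perturbations of zero mass.

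For slow diffusion, waves with interfaces were constructed by Choi and Kim [5]; see also [8] for a model with cell growth. As pointed out in [15], their stability was left open because of the degeneracy. This is the question we address.

**Traveling waves and degeneracy.** The waves connect $(u,w)=(u_-,0)$ at $-\infty$ to $(0,w_+)$ at $+\infty$, and move with speed $s=\sqrt{\chi u_-}$. The density profile $U(z)$ vanishes for $z\ge0$ and behaves like $|z|^{1/(p-1)}$ as $z\uparrow0$.

The weighted estimates of [9, 15] use negative powers of $U$. Such norms are infinite as soon as any cells lie ahead of the interface, and so is the relative entropy with respect to $U$. We also have no comparison principle, which is the basis of the scalar theory [16].

For $1<p\le2$ we show that:

1. the wave attracts every weak solution with the same end states, under a mild localization assumption, and is orbitally stable (Theorems 2.1 and 2.2);
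2. the free boundary of the solution converges to that of the wave (Theorem 2.3).

**Strategies for treating the degeneracy.** The Hopf–Cole transformation $v=-(\ln w)_x$, used as in [13–15], gives a system of conservation laws with a convex entropy. An advancing front converts vacuum into the left state and thereby releases entropy. We have to prove that diffusion always dissipates enough of it.

We first describe the wave as a function $Q(m)$ of the mass $m$ lying ahead of a given point. The comparison density $Q(m(x,t))$ then has the same interface as the solution.

We next add to the entropy a weighted free energy of the cells, which controls their velocity. The natural weight is $Q'(m)$, but it creates an error of order $u^{2p}$, whereas dissipation controls only $u^{p+1}$. We therefore lower the weight wherever the chemical potential exceeds an explicit threshold. This works because consumption is irreversible, so that high pressure forces a high potential. The problem is thereby reduced to one pointwise inequality and one Hardy inequality.

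We finally mention the closest results for large perturbations. Choi, Kang, Kwon and Vasseur [3] proved contraction, up to a shift, around weak waves away from vacuum when $p=1$; see also [4]. Recent asymptotic stability results for weak viscous shocks of other systems include [11] and, with large data, [17]. To our knowledge, no earlier stability result covers the sharp waves of (1.1), even for small perturbations. Among our tools, the entropy is the one used in [3], and the unweighted free energy is standard for the porous medium equation [2]. The ground-state substitution, De Giorgi's iteration [12] and the energy approach to finite propagation [1] are classical.

Section 2 states the results. Section 3 constructs the waves and the global solutions. Section 4 proves stability.

## 2 Preliminaries and main results

Throughout, $1<p\le2$. Measure $u$, $x$, $t$ and $\ln(w/w_+)$ in the units $u_-$, $u_-^{p-1}/s$, $u_-^{p-1}/s^2$ and $u_-^p/s^2$. This reduces every wave to the case $\chi=u_-=w_+=s=1$. With $v=-(\ln w)_x$, system (1.1) becomes
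$$
u_t+j_x=0,\qquad v_t=u_x,\qquad j=-(u^p)_x-uv. \tag{2.1}
$$
We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_\infty$ for the essential supremum. We set $H(u)=u\ln u-u+1$. The expression $pu^{p-2}u_x^2$ stands for $\frac4p|(u^{p/2})_x|^2$.

Define $Q:[0,\infty)\to[0,1)$ and $\Theta:\mathbb R\to[0,\infty)$ by
$$
m=\int_0^{Q(m)}\frac{p\,y^{p-1}}{1-y}\,dy,\qquad \int_0^{\Theta(z)}\frac{dm}{Q(m)}=(-z)_+ . \tag{2.2}
$$

**Proposition 2.1.** *The functions $U=Q(\Theta)$, $V=-U$ and $W=e^{-\Theta}$, evaluated at $z=x-t$, give traveling waves $(U,V)$ of (2.1) and $(U,W)$ of (1.1). The profile $U$ is continuous, decreases from $1$ to $0$ on $(-\infty,0]$, and vanishes for $z\ge0$.*

For example, $U(z)=(1-e^{z/2})_+$ when $p=2$. We consider initial data such that
$$
u_0\ge0,\qquad d_0:=\|u_0-U\|_\infty+\big\|(1+x_+)^3(u_0-U,\ v_0-V)\big\|<\infty. \tag{2.3}
$$
A *global weak solution* is a distributional solution of (2.1) such that $0\le u\in C([0,\infty);L^2_{\rm loc})$, $u(0)=u_0$, $v=v_0+\int_0^tu_x\,d\tau$, and for every $T>0$
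$$
u\in L^\infty(\mathbb R\times(0,T)),\qquad \sup_{y}\int_0^T\!\!\int_y^{y+1}|(u^{p/2})_x|^2\,dx\,dt<\infty. \tag{2.4}
$$

**Theorem 2.1.** *Assume (2.3). Then (2.1) has a global weak solution. Every global weak solution has a locally absolutely continuous shift $\xi$ with the following properties.*

*(a) We have $\xi'-1\in L^2(0,\infty)$, and as $t\to\infty$,*
$$
\|u(\cdot,t)-U(\cdot-\xi(t))\|_\infty\to0,\qquad v(\xi(t)+\cdot,t)\rightharpoonup V\ \text{ in }L^2_{\rm loc}.
$$

*(b) For each $\varepsilon>0$ there is $\delta=\delta(\varepsilon,p)>0$ such that $d_0\le\delta$ implies*
$$
\sup_{t\ge0}\|u(\cdot,t)-U(\cdot-\xi(t))\|_\infty+|\xi(0)|+\|\xi'-1\|_{L^2(0,\infty)}\le\varepsilon .
$$

Solutions of the original model are given by $w=w_0\exp(-\int_0^tu\,d\tau)$.

**Theorem 2.2 (Global nonlinear stability).** *Let $w_0>0$ with $w_0(+\infty)=1$, and let $u_0$ and $v_0=-(\ln w_0)_x$ satisfy (2.3). Then every global weak solution satisfies*
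$$
\|(u,w)(\cdot,t)-(U,W)(\cdot-\xi(t))\|_\infty\to0\qquad\text{as }t\to\infty.
$$
*Moreover, the supremum of this norm over $t\ge0$ tends to zero as $d_0\to0$.*

**Theorem 2.3 (Free boundary).** *Assume (2.3), and that $u_0$ and $v_0$ vanish for all large $x$. Then $\Gamma(t)=\sup\operatorname{supp}u(\cdot,t)$ is finite for every $t$, and $\Gamma(t)-\xi(t)\to0$ as $t\to\infty$.*

**Remark 2.1.** Theorem 2.1(a) gives $\xi(t)=t+o(\sqrt t)$. The perturbation need not be integrable at $-\infty$, and we do not claim that $\xi(t)-t$ converges. Uniqueness of weak solutions is neither claimed nor used. The proof does not cover $p>2$.

## 3 Existence of traveling waves and global solutions

*Proof of Proposition 2.1.* From (2.2),
$$
(Q^p)'=1-Q,\qquad Q^p\le m,\qquad 1-Q\le e^{-m/p},\qquad Q\sim m^{1/p}\ \text{ as }m\to0. \tag{3.1}
$$
So $1/Q$ is integrable at $0$, and $\Theta$ is well defined, with $\Theta'=-U$. Hence $(U^p)'=-U(1-U)$, which means $j=U$. Also $W'=UW$. These are the traveling wave equations. ∎

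Let $(u,v)$ be a global weak solution. Define the cell velocity by $a=j/u$ on $\{u>0\}$ and $a=0$ elsewhere. Since $p\le2$, the functions $u_x$, $j=ua$ and $\sqrt u\,a$ obey the same uniformly local $L^2$ bound as $(u^{p/2})_x$. Mollification in $x$ therefore gives the chain rule
$$
\Phi(u,b)_t+(\Phi_uj)_x=(\Phi_u)_x\,j+\Phi_b\cdot b_t \tag{3.2}
$$
for $\Phi,\Phi_u\in C^1$ and locally bounded $b\in H^1_{\rm loc}$. It also holds for $\Phi=\Phi(u)$ with $\Phi'$ Lipschitz.

Take $\Phi=H(u+\varepsilon)$ and let $\varepsilon\to0$, using $u_xa\in L^1_{\rm loc}$. With $\eta=H(u)+\frac12(v+1)^2$, we obtain two equivalent forms of the entropy identity:
$$
\eta_t+(j\ln u+1-u)_x=-pu^{p-2}u_x^2, \tag{3.3}
$$
$$
\big(u\ln u-u+\tfrac12v^2\big)_t+(j\ln u)_x=-pu^{p-2}u_x^2. \tag{3.4}
$$
We put $D(t)=\int pu^{p-2}u_x^2\,dx$.

**Lemma 3.1.** *Let $u\ge0$ have the regularity of a weak solution and solve $u_t=(u^p)_{xx}+(ub)_x$ on $[t_0,t_0+\tau]$. Suppose the $L^2$ norms of $b(\cdot,t)$ on unit intervals are bounded by $K_1$.*

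*(i) Suppose $\int_{\{u>2\}}(1+b^2)\,dx\le K_0$ at all times, and $u(t_0)\le K$ with $K\ge2$. If $\tau\le c(K_0)K^{3p-3}$, then $u\le2K$. This also holds on a circle of length greater than $K_0$.*

*(ii) Suppose $u\le K_1$, and $|u(x,t_0)-k|\le\varepsilon$ for $|x-y|<\rho$, where $k\ge0$ and $\rho\le1$. If $\tau\le\tau_0(K_1,\varepsilon,\rho)$, then $|u-k|\le3\varepsilon$ for $|x-y|<\rho/2$.*

*Proof.* (i) Let $k_i=K(2-2^{-i})$ and $T_i=\min\{(u-k_i)_+,\,k_{i+1}-k_i\}$. Let $S_i$ be the set of times at which $T_i\not\equiv0$. We test the equation with $T_i$. There is no flux at infinity, because $\{u>2\}$ has finite measure. Young's inequality gives
$$
\sup_t\|T_i\|^2+K^{p-1}\int\|\partial_xT_i\|^2dt\le CK^{3-p}|S_i|.
$$
For $t\in S_{i+1}$ we have $(k_{i+1}-k_i)^4\le\|T_i\|_\infty^4\le\|T_i\|^2\|\partial_xT_i\|^2$. Thus $|S_{i+1}|\le C16^iK^{3-3p}|S_i|^2$. Since $|S_0|\le\tau$, we get $|S_i|\to0$.

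(ii) Use the levels $k_i=k+\varepsilon(2-2^{-i})$ and the intervals $I_i=\{|x-y|<\rho(1+2^{-i})/2\}$. Define $S_i$ by $T_i\not\equiv0$ on $I_i$. Test with $\zeta_i^2T_i$, where $\zeta_i$ is a smooth cutoff supported in $I_i$ and equal to $1$ on $I_{i+1}$.

The product $T_i(u^p)_x$ is the derivative of a bounded function of $u$ that vanishes where $T_i=0$, so it can be integrated by parts again. Also $u\ge\varepsilon$ where $\partial_xT_i\neq0$. Therefore
$$
\sup_t\|\zeta_iT_i\|^2+\int\|\partial_x(\zeta_iT_i)\|^2dt\le C4^i|S_i|.
$$
As in (i), $|S_{i+1}|\le C256^i|S_i|^2$, and the upper bound follows. The lower bound is trivial if $k<3\varepsilon$. Otherwise the same argument applies to the levels $k-\varepsilon(2-2^{-i})\ge\varepsilon$. ∎

*Proof of existence in Theorem 2.1.* Identify $(-n,n)$ with a circle, and let $J$ be convolution with an even mollifier of radius $1/n$. Consider
$$
u_t=(u^p)_{xx}+(uJv)_x,\qquad v_t=(Ju)_x,\qquad (u,v)(0)=(Ju_0+n^{-3},Jv_0).
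$$
Conservation of mass bounds every $x$-derivative of $Jv$ on finite time intervals. The maximum principle then keeps $u$ bounded and away from zero there. So a global smooth solution exists [12].

For $R\ge1$, set
$$
\bar u=e^{-\operatorname{dist}(x,[-n,0])/R},\qquad S=\int\Big[\bar uH(u/\bar u)+\tfrac12(v+\bar u)^2\Big]dx.
$$
Then $S(0)\le C_0R$, with $C_0$ independent of $n$ and $R$, and
$$
S'+D=\int\big((u^p)_x+uJv\big)(\ln\bar u)_x\,dx-\int u\,J\bar u_x\,dx.
$$
Let $n$ be large compared with $R$. As long as $S\le2C_0R$, we have
$$
\int_{(0,n)\cup\{u>2\}}\big(u+(Jv)^2\big)dx\le CR,\qquad \|u\|_\infty^{p+1}\le C(1+RD).
$$
The second bound comes from integrating $(u^{(p+1)/2})_x$ over $\{u>2\}$. Since $|(\ln\bar u)_x|=R^{-1}\mathbf 1_{(0,n)}$ and $\int|\bar u_x|\le2$,
$$
S'+D\le\tfrac14D+C(1+\|u\|_\infty)\le\tfrac12D+CR^{1/p}.
$$
Hence $S\le2C_0R$ persists for a time $cR^{1-1/p}$.

Given $T$, choose $R$ so that this time exceeds $T$. Then $S$ and $\int_0^TD\,dt$ are bounded independently of $n$. So is $\|u\|_\infty$, by Lemma 3.1(i) with $K$ large. By the Aubin–Lions lemma and a diagonal argument, a subsequence of $u$ converges strongly in $L^2_{\rm loc}$, while $u_x$ and $Jv$ converge weakly. The limit is a global weak solution. ∎

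From now on, $(u,v)$ is an arbitrary global weak solution with data satisfying (2.3).

**Lemma 3.2.** *For every $T>0$,*
$$
\sup_{t\le T}\Big[\int_{-\infty}^0\eta\,dx+\int_0^\infty\big((1+x)u+v^2\big)dx\Big]+\int_0^TD\,dt<\infty.
$$

*Proof.* Constants here may depend on $T$. The flux in (3.3) equals $-(u^p)_x\ln u-(v+1)u\ln u+H(u)$. Since $u$ is bounded, its modulus is at most $\frac p2u^{p-2}u_x^2+C\eta$. Test (3.3) with $\min\{e^{\varepsilon x},e^{-x}\}$, apply Gronwall's inequality, and let $\varepsilon\to0$. This gives the bounds on $x<0$.

Now let $\zeta$ be a cutoff equal to $1$ on $[0,R]$ and supported in $[-1,R+1]$. Testing $u_t+j_x=0$ with $\zeta$ gives $\int_0^\infty u\le C$. Hence
$$
\int_0^T\!\!\int_y^{y+1}|j|\le C\Big(\int_0^T\!\!\int_y^{y+1}u\Big)^{1/2}\to0\qquad\text{as }y\to\infty.
$$
We may therefore also test with $\min\{x_+,R\}$, which gives
$$
\int_0^Rxu\,dx\le C+C\int_0^t\|v\|_{L^2(0,R)}\,d\tau.
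$$
Finally, test (3.4) with $\zeta$ and use $-u\ln u\le xu+e^{-x}$. Gronwall's inequality gives bounds independent of $R$. ∎

## 4 Nonlinear stability

### 4.1 Reformulation of the problem

Define the mass coordinate
$$
m(x,t)=\int_x^\infty u(y,t)\,dy,\qquad m_x=-u,\qquad m_t=ua .
$$
By Lemma 3.2, $m$ decreases from $\infty$ to $0$. We use the measures $dm=u\,dx$ and $dQ=Q'(m)\,dm$. Unless another argument is shown, $Q$ means $Q(m)$.

Fix $\varepsilon_0\in(0,1]$ and put
$$
\vartheta_0=\Theta+\varepsilon_0(1+x_+)^{-3},\qquad \vartheta=\vartheta_0+\int_0^tu\,d\tau,\qquad h=v_0-\vartheta_0' .
$$
Then $\vartheta>0$, $\vartheta_t=u$ and $v=\vartheta_x+h$, with $\|(1+x_+)^3h\|\le d_0+C\varepsilon_0$. The pressure $\pi$ and the chemical potential $\mu$ are
$$
\pi(u)=\alpha u^{p-1},\qquad \alpha=\frac p{p-1}\ge2,\qquad \mu=\vartheta+\pi(u).
$$
Thus $a=-\mu_x-h$ on $\{u>0\}$.

We next introduce functions of $m$ that depend only on the wave:
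$$
L=(p-1)+(2-p)Q\in[p-1,1],\qquad \ell=\frac Lp,\qquad A=2-\ell,\qquad f=AQ',
$$
$$
M=2\pi(Q)(1-Q)^{-1/\alpha},\qquad N=M-2\pi(Q).
$$
Differentiating (3.1) gives $Q^pQ''=-\ell Q'$. Both $M$ and $N$ are increasing bijections of $[0,\infty)$. Define the decreasing function $\gamma_\infty$ and the weight $\gamma$ by
$$
\gamma_\infty(M(m))=Q'(m),\qquad \gamma(\mu,m)=\min\{Q'(m),\gamma_\infty(\mu)\}. \tag{4.1}
$$
So $\gamma=Q'$ exactly when $\mu\le M$.

**Lemma 4.1.**

*(a) $N'\ge2$.*

*(b) The function $\mu^\alpha\gamma_\infty(\mu)$ is increasing, and $\gamma_\infty(\mu)\le C\min\{\mu^{-1},\mu^{-2}\}$.*

*(c) The function $f$ is strictly decreasing and log-convex. Also $\int_m^\infty f\le\frac32(1-Q)$, with equality at $m=0$.*

*Proof.* (a) Direct differentiation gives
$$
\frac{N'}2=\frac1p+\big((1-Q)^{-1/\alpha}-1\big)\Big(\frac1Q-\frac1\alpha\Big).
$$
Since $(1-Q)^{1/\alpha}\le1-Q/\alpha$, the product is at least $1/\alpha=1-1/p$.

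(b) This follows from $M^\alpha Q'=(2\alpha)^\alpha Q/p$ and $MQ'=2\alpha(1-Q)^{1/p}/p$.

(c) We have
$$
-(\ln f)'=\frac{(p-1)Q^{-p}+(2-p)Q^{1-p}}p+\frac{(2-p)(1-Q)}{p^2Q^{p-1}A},\qquad A=2-\frac1p+\frac{2-p}p(1-Q).
$$
So $-(\ln f)'$ is positive and decreasing. Finally, $A$ is nonincreasing in $Q$, and $\int_0^1A\,dQ=\frac32$. ∎

Let $n=\max\{m,N^{-1}(\vartheta)\}$, and define
$$
g(\mu,m)=-\int_\mu^\infty\gamma(y,m)\,dy,\qquad G(u,\vartheta,m)=\int_0^ug(\vartheta+\pi(y),m)\,dy,
$$
$$
F(\vartheta,m)=-f(n)(n-m)-\int_n^\infty f .
$$
The functions $g$ and $F$ are $C^1$ on $(0,\infty)\times[0,\infty)$, with
$$
g_m=-Q''(M-\mu)_+,\qquad F_m=f(n),\qquad F_\vartheta=-\frac{f'(n)(n-m)}{N'(n)}\ge0. \tag{4.2}
$$
Moreover $\int_0^\infty|g(0,m)|\,dm<\infty$, because $\gamma\le(Q')^{1/4}\gamma_\infty^{3/4}$.

The function $F(\vartheta,0)$ increases from $-\frac32$ to $0$. Choose $\vartheta_*$ with $F(\vartheta_*,0)=-\frac34$, and let $\iota=\mathbf 1_{\{\vartheta<\vartheta_*\}}$. Our Lyapunov functional is
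$$
\mathcal E(t)=\int\mathsf e\,dx,\qquad \mathsf e=\eta+G+F-\iota\vartheta_x. \tag{4.3}
$$
Its density can be rewritten as
$$
\begin{aligned}
\mathsf e={}&Q^2H(u/Q^2)+\tfrac12(v+1-\iota)^2+\big[1+\tfrac\iota2+F-Q^2\big]+\big[G-ug(0,m)\big]\\
&+\iota h+u\big[2\ln Q+g(0,m)\big].
\end{aligned}\tag{4.4}
$$
On $\{m=0\}$, the terms containing $u$ are understood to be zero.

The first four terms of (4.4) are nonnegative. For the third, $F\ge-\frac32(1-Q)$ settles the case $\iota=1$. When $\iota=0$, we have $1+F\ge\max\{\frac14,\frac{3Q-1}2\}\ge Q^2$. The term $\iota h$ is dominated by $|h|\mathbf 1_{\{\Theta<\vartheta_*\}}\in L^1$. The last term integrates to a finite constant that depends only on $p$. Hence
$$
\int\Big[Q^2H(u/Q^2)+\tfrac12(v+1-\iota)^2\Big]dx\le\mathcal E+C(1+d_0). \tag{4.5}
$$

At time zero,
$$
\mathcal E(0)=\vartheta_*+\int\big(\eta-\tfrac32\mathbf 1_{x>0}\big)dx+\int\big(F+\tfrac32\mathbf 1_{x>0}\big)dx+\int G\,dx. \tag{4.6}
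$$
This is finite by (2.3) and the bounds
$$
|G|\le u|g(0,m)|,\qquad |F|\le\tfrac32e^{-m/p},\qquad 0\le F+\tfrac32\le2(m+\vartheta)^{1/p}. \tag{4.7}
$$
Here we use that $m(x,0)\ge|x|/2-C$ for $x<0$, and $m(x,0)\le C(1+x)^{-5/2}$ for $x>0$.

To compute the evolution of $\mathsf e$, define $\hat u\le u$ by $\pi(\hat u)=\min\{\pi(u),(M-\vartheta)_+\}$. For $m>0$, set
$$
r=\frac uQ,\qquad X=r^p,\qquad \hat X=\frac{\hat u^p}{Q^p},\qquad \beta=\frac{f(n)}{f(m)}\le1,\qquad \kappa=\frac{Q'}\gamma\ge1.
$$
By (4.2),
$$
G_m-ug_m=-Q''\int_0^{\hat u}\big(\pi(\hat u)-\pi(y)\big)dy=\ell Q'\hat X.
$$
Thus $F_m+G_m-ug_m=2\gamma a_*$, where $a_*=\frac\kappa2(A\beta+\ell\hat X)$. Now (3.2) and (3.3) give
$$
\mathsf e_t+\big(j\ln u+1-u+gj+\iota u\big)_x=-pu^{p-2}u_x^2+u\big[-\gamma(a-a_*)^2+Q'\Lambda+G_\vartheta-\gamma ha\big], \tag{4.8}
$$
where
$$
\Lambda=\frac\kappa4(A\beta+\ell\hat X)^2+\frac{F_\vartheta}{Q'},\qquad 0\le G_\vartheta\le Q'u.
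$$
To justify the use of (3.2), first replace $\pi(y)$ by $\pi(y+\varepsilon)$ in $G$. We can pass to the limit because $\vartheta$ is locally bounded away from zero and $|\pi'(u+\varepsilon)u_xj|\le|(u^p)_xa|\in L^1_{\rm loc}$.

### 4.2 Energy estimates

At a time when $D<\infty$, the density $u$ is continuous, and $m$ is constant only on intervals where $u=0$. Thus $u$ is a continuous function of $m\in[0,\infty)$ that vanishes at $m=0$. Changing variables on each component of $\{u>0\}$ gives $u^{(p+1)/2}\in H^1_{\rm loc}[0,\infty)$ and
$$
D=\frac{4p}{(p+1)^2}\int_0^\infty\big|\partial_mu^{(p+1)/2}\big|^2dm. \tag{4.9}
$$
We may equally regard $r$ as a function of $Q\in(0,1)$. Put
$$
\sigma=\sqrt{1-Q},\qquad E(r)=\int_1^ry^{p-1}(y-1)\,dy,\qquad \mathcal I=\int_0^1Q^2(1-Q)\,r^{p-1}r_Q^2\,dQ,
$$
$$
\mathcal D=\mathcal I+\int E(r)\,dQ+\int_{\{X\le2^\alpha\}}(1-\beta)^2dQ+\int\gamma(a-a_*)^2dm.
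$$

**Proposition 4.1 (A priori estimate).** *There are $c,C>0$ depending only on $p$ such that, with $d_1=d_0+\varepsilon_0$,*
$$
\mathcal E(t)+c\int_0^t\mathcal D\,d\tau\le\mathcal E(0)+C(1+|\ln\varepsilon_0|)(d_1+d_1^2)\qquad\text{for all }t\ge0. \tag{4.10}
$$

The proof needs two lemmas. The first describes what the entropy dissipation controls.

**Lemma 4.2.** *If $D<\infty$, then*
$$
D=\mathcal I+\int_0^1\frac{L+Q}{p+1}\,r^{p+1}dQ, \tag{4.11}
$$
$$
\frac25\int_{\{r>1\}}(\sigma^{-1}-1)E\,dQ\le\mathcal I+\int_0^1QE\,dQ. \tag{4.12}
$$

*Proof.* Let $\varphi=Q^{(p+1)/2}$ and $\rho=r^{(p+1)/2}$. Then
$$
|(\varphi\rho)_m|^2=\varphi^2\rho_m^2-\varphi\varphi''\rho^2+(\varphi\varphi'\rho^2)_m,\qquad -\varphi\varphi''=\frac{p+1}{4p}(L+Q)Q'.
$$
The boundary term $u^{p+1}\varphi'/\varphi$ vanishes at $m=\infty$ because $u$ is bounded. It vanishes at $m=0$ because $u^{p+1}=o(m)$, by (4.9). Integration gives (4.11).

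For $r\ge1$, a comparison of derivatives shows $r^{p-1}(r-1)^2\le(p+1)E\le3E$. Let $E_+=E\mathbf 1_{\{r>1\}}$ and $\omega=\frac45\sigma(1-\sigma)Q$. By Young's inequality,
$$
\omega\,\partial_QE_+\le Q^2\sigma^2r^{p-1}r_Q^2+\tfrac{12}{25}(1-\sigma)^2E_+.
$$
We also have
$$
-\omega_Q=\tfrac25(\sigma^{-1}-1)-\tfrac25(1-\sigma)(1+4\sigma).
$$
The product $\omega E_+$ vanishes at $Q=1$. It also vanishes at $Q=0$, where $\omega=O(Q^2)$ and $E_+=o(1/Q)$. Integration by parts now gives (4.12), because
$$
\tfrac25(1-\sigma)(1+4\sigma)+\tfrac{12}{25}(1-\sigma)^2=(1-\sigma)\frac{22+28\sigma}{25}\le1-\sigma^2=Q.\qquad∎
$$

The second lemma is the key step. It holds for all $u\ge0$, $\vartheta>0$ and $m>0$. Set
$$
b_p=\max\Big\{\frac56,\ \frac12+\frac{p+1}{4p^2}\Big\}<1,\qquad c_p=\frac{p^2-1}{p^3}\le\frac2{3\sqrt3}<\frac25,
$$
$$
\lambda=b_pL+c_p(\sigma^{-1}-1)\mathbf 1_{\{r>1\}},\qquad \mathcal B(X)=1+\ell(X-1)+\lambda E(r).
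$$

**Lemma 4.3.** *We have*
$$
\Lambda\le\mathcal B(X)-\tfrac1{16}(1-\beta)^2\,\mathbf 1_{\{X\le2^\alpha\}}.
$$
*Moreover, $0\le a_*\le C$ when $X\le2^\alpha$.*

*Proof.* Fix $m$ and $\vartheta$. When $\beta=\kappa=1$, the quantity $\Lambda$ reduces to
$$
\Lambda_0(X)=\tfrac14(A+\ell X)^2=1+\ell(X-1)+\tfrac{\ell^2}4(X-1)^2.
$$

*Step 1. We show that*
$$
\Lambda_0(X)\le\mathcal B(X)\qquad\text{for }1\le X\le2^\alpha/\sigma^2. \tag{4.13}
$$
Consider $\psi(r)=[2p^2+(p+1)(r^{p-1}-1)]E(r)-(r^p-1)^2$. With $q=2p^2-p-1>0$,
$$
\psi=\frac q{p+1}r^{p+1}-\frac{p+1}pr^{2p-1}+\Big(2-\frac qp\Big)r^p+\frac1pr^{p-1}+\frac{p^2-2p-1}{p(p+1)}.
$$
For $p=2$, this equals $(r-1)^3/6$. For $p<2$, the coefficients change sign exactly three times, and $r=1$ is a zero of order at least three. By Descartes' rule of signs, which holds for real exponents, there is no other positive zero. In both cases $\psi\ge0$ for $r\ge1$.

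In the range of (4.13),
$$
r^{p-1}\le2\sigma^{-2/\alpha}\le2+\tfrac4\alpha(\sigma^{-1}-1),
$$
because $\alpha\ge2$. Since $L\le1$, we conclude that
$$
\frac{\ell^2}4(X-1)^2\le L^2\Big[\frac12+\frac{p+1}{4p^2}+c_p(\sigma^{-1}-1)\Big]E\le\lambda E .
$$

*Step 2. Two general bounds.* By Lemma 4.1(b), $\mu^\alpha\gamma(\mu,m)$ is nondecreasing in $\mu$. Since $\vartheta>0$, for $0<u_1\le u$ we get
$$
\frac{\kappa(u)}{\kappa(u_1)}\le\Big(\frac{\vartheta+\pi(u)}{\vartheta+\pi(u_1)}\Big)^\alpha\le\frac{u^p}{u_1^p}. \tag{4.14}
$$
If $\hat u>0$, then $\kappa(\hat u)=1$. Hence $\kappa\hat X\le X$ in every case.

Log-convexity of $f$ gives $-f'(n)(n-m)\le f(n)\ln(1/\beta)$. Together with $N'\ge2$, this yields
$$
\frac{F_\vartheta}{Q'}\le\frac A2\,\beta\ln\frac1\beta\le\frac A4(1-\beta^2).
$$

*Step 3. The case $X\le2^\alpha$.* Here $\pi(u)\le2\pi(Q)$, so $\mu\le N(n)+2\pi(Q(m))\le M(n)$. Thus $\gamma\ge Q'(n)$. Since $A$ is nonincreasing, it follows that $\kappa\beta\le1$. In particular $a_*\le\frac12(A+\ell X)\le C$.

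Write $e=1-\beta$. By Step 2,
$$
4\Lambda\le A^2\beta+2A\beta\ell X+\ell^2X^2+A(1-\beta^2)=4\Lambda_0(X)-Ae\big(e+\ell(2X-1)\big).
$$
Recall that $1\le A\le2$. For $X\ge1$, the assertion follows from (4.13).

For $X<1$, we use
$$
e\ell(1-2X)\le\tfrac34e^2+\tfrac13\ell^2(1-X)^2,\qquad (1-X)^2\le2p^2E.
$$
The second inequality follows from $1-y\ge(1-y^p)/p$. We obtain
$$
\Lambda\le1+\ell(X-1)+\tfrac56L^2E-\tfrac1{16}e^2,
$$
which is enough.

*Step 4. The case $X>2^\alpha$.* Put $X_1=\max\{2^\alpha,\hat X\}$ and $u_1=QX_1^{1/p}$. Since $\pi(\hat u)\le M$, we have $X_1\le\min\{X,2^\alpha/\sigma^2\}$. Replacing $u$ by $u_1$ does not change $\hat X$, $\beta$ or $F_\vartheta$. Hence (4.14) gives $\Lambda(u)\le(X/X_1)\Lambda(u_1)$.

We claim that $\Lambda(u_1)\le\mathcal B(X_1)$. If $X_1=2^\alpha$, this is Step 3. Otherwise $u_1=\hat u$ and $\vartheta\le M-\pi(\hat u)<N$. Then $\beta=\kappa(u_1)=1$, and the claim is (4.13).

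It remains to check that $\mathcal B(X)/X$ is nondecreasing for $X\ge2^\alpha$. Its derivative has the sign of
$$
\lambda(r^{p+1}-1)-(p+1)(p-L).
$$
Let $\nu=\frac{p+1}{p-1}\ge3$. Then $r^{p+1}-1\ge2^\nu-1\ge2\nu$. Since $\lambda\ge\frac{p-1}2$ and $p-L\le1$, the derivative is nonnegative. ∎

*Proof of Proposition 4.1.* We have $\int_0^1\frac{L+Q}{p+1}\,dQ=\int_0^1Q\,dQ$ and $\frac{r^{p+1}-1}{p+1}-(r-1)\ge E(r)$. Hence (4.11) implies
$$
1+D-\int\big(1+\ell(X-1)+u\big)dQ\ge\mathcal I+\int(L+Q)E\,dQ.
$$
We now apply Lemma 4.3 and (4.12). Since $b_p<1$ and $c_p<\frac25$,
$$
1+D-\int(\Lambda+u)\,dQ\ge c\Big[\mathcal I+\int E\,dQ+\int_{\{r>1\}}\frac E\sigma\,dQ+\int_{\{X\le2^\alpha\}}(1-\beta)^2dQ\Big]. \tag{4.15}
$$

Next we estimate the term containing $h$. If $X\le2^\alpha$, then $a_*\le C$. If $X>2^\alpha$, then $\gamma a_*^2\le Q'\Lambda\le CQ'E/\sigma$. So for any $\varepsilon>0$,
$$
|\gamma ha|\le\tfrac12\gamma(a-a_*)^2+\varepsilon Q'\sigma^{-1}E\,\mathbf 1_{\{r>1\}}+C_\varepsilon\gamma\,(|h|+h^2).
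$$
We fix $\varepsilon$ so small that (4.15) absorbs the middle term. For the last term we use $\gamma\le\gamma_\infty(\vartheta)$ and $u\,dt=d\vartheta$:
$$
\int_0^\infty\!\!\int\gamma\,(|h|+h^2)\,u\,dx\,dt\le C\int(|h|+h^2)\ln\Big(1+\frac1{\vartheta_0}\Big)dx\le C(1+|\ln\varepsilon_0|)(d_1+d_1^2).
$$
Here the logarithm is $O(1/|x|)$ at $-\infty$ and $O(\ln x)$ at $+\infty$.

Finally, integrate (4.8) over $(0,t)$ against cutoffs that increase to $1$ and have transition intervals of unit length. The positive terms on the right are integrable, by Lemmas 3.2, 4.2 and 4.3.

At $-\infty$ the averaged flux tends to $0$, by Lemma 3.2 and $|g|\le C/\Theta$. At $+\infty$ it tends to $1$. Indeed,
$$
|j\ln u+gj|\le C\,|\sqrt u\,a|\,\sqrt u\,(1+|\ln u|),
$$
and $u\to0$ in $L^1$ on the transition intervals. This flux supplies the constant $1$ in (4.15). The decomposition (4.4) lets us pass to the limit in $\int\mathsf e$ by monotone convergence, and (4.10) follows. ∎

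### 4.3 Proof of main results

By (4.5) and (4.10),
$$
\sup_{t\ge0}\Big[\int Q^2H(u/Q^2)\,dx+\int_{\{u>2\}}(1+v^2)\,dx+\sup_y\int_y^{y+1}v^2dx\Big]+\int_0^\infty\mathcal D\,dt<\infty. \tag{4.16}
$$
Fix a smooth nondecreasing function $Z$ with $Z=0$ on $[0,1]$ and $Z=1$ on $[2,\infty)$. We define the shift by
$$
\xi(t)=\int\big[Z(m(x,t))-Z(\Theta(x))\big]dx,\qquad\text{so that}\qquad \xi'=\int_1^2Z'(m)\,a\,dm .
$$
By Lemma 3.2, the set $\{1\le m\le2\}$ is bounded on finite time intervals. Hence $\xi'\in L^2_{\rm loc}[0,\infty)$.

**Lemma 4.4.** *Consider a sequence of solutions and times along which $d_0$ and $\mathcal E$ are bounded and $\mathcal D\to0$. Then, for every fixed $R$,*
$$
\|u-U(\cdot-\xi)\|_\infty+\sup_{z\ge-R}|m(\xi+z)-\Theta(z)|+\sup_{-R\le z\le0}\big(\vartheta(\xi+z)-N(\Theta(z))\big)_+\to0. \tag{4.17}
$$

*Proof.* We first show that $u-Q\to0$ uniformly in $m$. Since $\mathcal I+\int E\,dQ\to0$, we have $r\to1$ uniformly on compact subsets of $0<m<\infty$. By (4.11), $D$ is bounded. So (4.9) gives $u^{p+1}\le Cm$, which handles small $m$.

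Suppose $|r-1|\ge\varepsilon$ at points where $m\to\infty$. We have $\int_1^\infty|\partial_mr^{(p+1)/2}|^2dm\le C\mathcal I\to0$. Hence $|r-1|\ge\varepsilon/2$ on $m$-intervals that start at these points and whose lengths tend to infinity. On these intervals $Q^2H(u/Q^2)\ge c_\varepsilon u$, which contradicts (4.5).

The function $x(m)-\Theta^{-1}(m)$ has derivative $1/Q-1/u$, which tends to zero locally uniformly on $(0,\infty)$. Its average against $Z'(m)\,dm$ is $\xi$. Together with the monotonicity of $m$, this proves convergence of the second term in (4.17), and hence of the first.

Finally, $\vartheta_x=v-h$ is bounded in $L^2$ on unit intervals, so $\vartheta$ is equicontinuous in $x$. Also $\beta\to1$ in measure on compact $m$-intervals. Since $f$ is strictly decreasing, the third term tends to zero. ∎

*Proof of Theorem 2.1(a) and of the convergence in Theorem 2.2.* Here $o(1)$ refers to $t\to\infty$.

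*Step 1. The density.* Since $\mathcal D\in L^1(0,\infty)$, there are times $t'\le t$ with $t-t'=o(1)$ and $\mathcal D(t')=o(1)$. So (4.17) holds at $t'$.

By (4.16) and Lemma 3.1(i), $u\le4$ on $[t',t]$. Lemma 3.1(ii) and the uniform continuity of $U$ then give $\|u(t)-u(t')\|_\infty=o(1)$. Clearly $\|\vartheta(t)-\vartheta(t')\|_\infty=o(1)$. Mollifying $m_t=-(u^p)_x-uv$ at scale $\sqrt{t-t'}$ gives
$$
\|m(t)-m(t')\|_\infty\le C\sqrt{t-t'},
$$
and so $\xi(t)-\xi(t')=o(1)$. Hence (4.17) holds as $t\to\infty$ through all times.

*Step 2. The speed.* For large $t$ and $1\le m\le2$, (4.17) gives $X\le2^\alpha$ and $\mu\le N+\pi(Q)+o(1)<M$. Thus $\gamma=Q'$ and $2(a_*-1)=A(\beta-1)+\ell(X-1)$ there. It follows that
$$
|\xi'-1|^2\le C\mathcal D. \tag{4.18}
$$
Hence $\xi'-1\in L^2(0,\infty)$. In particular $\xi\to\infty$, and $\xi(t+z)=\xi(t)+z+o(1)$ for bounded $z$.

*Step 3. The nutrient.* By (4.17), $\vartheta(\xi(t),t)=o(1)$. Every point $x\ge\xi(t)$ equals $\xi(t'')$ for some $t''\ge t$, and $\vartheta$ increases with time. So $\vartheta=o(1)$ uniformly on $x\ge\xi(t)$.

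For $-R\le z\le0$, equicontinuity of $\vartheta$ and Steps 1–2 give
$$
\vartheta(\xi(t)+z,t)=\vartheta(\xi(t)+z,t+z)+\int_{t+z}^tu(\xi(t)+z,\tau)\,d\tau=\int_z^0U+o(1). \tag{4.19}
$$
Thus $\vartheta(\xi+z,t)\to\Theta(z)$ uniformly on $z\ge-R$. Since $v=\vartheta_x+h$, this proves the weak convergence of $v$. Since $-\ln w=\vartheta-\int_x^\infty h$, it also proves that $w(\xi+z,t)\to W(z)$ uniformly on $z\ge-R$.

It remains to consider $x\le\xi(t)-R$. Given $\varepsilon>0$, choose $R$ and $t_1$ such that $W(-R)\le\varepsilon$ and $w(\xi(\tau)-R,\tau)\le2\varepsilon$ for $\tau\ge t_1$. As $w$ decreases with time, $w(x,t)\le2\varepsilon$ for $\xi(t_1)-R\le x\le\xi(t)-R$. On $x\le\xi(t_1)-R$ we eventually have $u\ge\frac12$. Since $w_0$ is bounded by (2.3), $w\to0$ uniformly there. ∎

*Proof of Theorem 2.1(b) and of the stability in Theorem 2.2.* Let $\mathcal E_*$ be the value of (4.3) at $(u,v,\vartheta,m)=(U,V,\Theta,\Theta)$. We claim that every solution satisfies
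$$
\liminf_{t\to\infty}\mathcal E(t)\ge\mathcal E_*.
$$
Use (4.4) in the variable $z=x-\xi(t)$. For the wave, the four nonnegative terms vanish on $z>0$. On $z<0$, apply Fatou's lemma and weak lower semicontinuity to the convergence just proved. Also $\int\iota h\to0$, because $\vartheta(x,t)\to\infty$ for each $x$. The last term of (4.4) has constant integral. This proves the claim.

Now consider a sequence of solutions with $d_0\le\varepsilon_0\to0$. Then $\mathcal E(0)\to\mathcal E_*$ by (4.6). Indeed, the first integral converges by (2.3), and the second by dominated convergence and (4.7). For the third, (4.7) shows that the regions of small and large $m$ contribute uniformly little. Therefore (4.10) gives $\int_0^\infty\mathcal D\,dt\to0$.

We repeat Steps 1–3, with $o(1)$ now referring to this sequence, uniformly in $t\ge0$.

In Step 1 we also allow $t'=0$. At that time (4.17) holds, because $d_0\to0$, $\xi(0)\to0$ and $\vartheta_0\le N(\Theta)+\varepsilon_0$. Thus (4.17) holds uniformly in $t$, and (4.18) holds for almost all $t\ge0$. This proves Theorem 2.1(b).

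In (4.19), if $t+z<0$, we integrate from time $0$ and use $\vartheta_0=\Theta+o(1)$. In the last part of Step 3 we take $t_1=0$, and use $w\le w_0\le W(-R)+o(1)$ on $x\le\xi(0)-R$. This completes the proof of Theorem 2.2. ∎

Uniform convergence does not by itself exclude a thin layer of cells running ahead of the wave. The next lemma shows that such a layer moves slowly.

**Lemma 4.5.** *Let $0<\rho,\tau\le1$. Suppose $u\le K$ on $[t_0,t_0+\tau]$, and $u(t_0)=v(t_0)=0$ on $(y,\infty)$. There is $\varepsilon=\varepsilon(K,\rho)>0$ such that, if $m(y,t)\le\varepsilon$ on this time interval, then $u=v=0$ on $(y+\rho,\infty)\times[t_0,t_0+\tau]$.*

*Proof.* Let $y_i=y+\rho(1-2^{-i})$, $Y_i=\sup_tm(y_i,t)\le1$ and $I=(y_{i+1},y+2)$. Test (3.4) with $\zeta^2$, where $\zeta=1$ on $I$ and $\zeta$ is supported in $[y_i,y+3]$. We have $u+u|\ln u|+u^p\ln^2u\le Cu^{3/4}$. Young's and Gronwall's inequalities therefore give
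$$
\sup_t\|v\|_{L^2(I)}^2+\int\|u_x\|_{L^2(I)}^2\,dt\le C4^iY_i^{3/4}.
$$
On $I$ we have $\|u\|_{L^\infty}\le C\big(\|u\|_{L^1}^{1/3}\|u_x\|_{L^2}^{2/3}+\|u\|_{L^1}\big)$. Hence $\int\|u\|_{L^\infty(I)}\,dt\le C2^iY_i^{7/12}$, and so
$$
\int\!\!\int_Iu^p\le C2^iY_i^{1+7(p-1)/12},\qquad \int\!\!\int_Iu|v|\le C4^iY_i^{7/6}.
$$
Now test $u_t+j_x=0$ with a smooth function that rises from $0$ to $1$ across $[y_{i+1},y_{i+2}]$. This gives
$$
Y_{i+2}\le C8^iY_i^{1+(p-1)/6}.
$$
If $Y_0$ is small, then $Y_i\to0$. So $u=0$ beyond $y+\rho$, and $v=0$ there because $v_t=u_x$. ∎

*Proof of Theorem 2.3.* Let $\Gamma^*(t)\ge\Gamma(t)$ be the least $y$ such that $u(t)=v(t)=0$ on $(y,\infty)$. By Lemma 3.2, $m(y,t)\le C_T/y$ for $y>0$ and $t\le T$. Lemma 4.5 then shows that $\Gamma^*$ is bounded above on finite time intervals.

Fix $\tau\in(0,1]$. For large $t_0$, take $y=\max\{\Gamma^*(t_0),\xi(t_0)+\tau\}$. By (4.17) and (4.18), $m(y,t)=o(1)$ on $[t_0,t_0+\tau]$. Lemma 4.5 with $\rho=\tau/2$ gives $\Gamma^*(t_0+\tau)\le y+\tau/2$. During the same time, $\xi$ advances by $\tau+o(1)$. Thus $\Delta=\Gamma^*-\xi$ satisfies
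$$
\Delta(t_0+\tau)\le\max\{\Delta(t_0),\tau\}-\tau/4\qquad\text{for all large }t_0.
$$
Iterating, we get $\limsup_{t\to\infty}\Delta\le\tau$. Since $\tau$ is arbitrary, $\limsup(\Gamma-\xi)\le0$.

On the other hand, $U>0$ on $(-\infty,0)$. So Theorem 2.1(a) gives $\liminf(\Gamma-\xi)\ge0$. ∎
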